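\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\PID}{\mathrm{PID}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cof}{cof}
\title[A partition theorem for coherent Suslin trees]{A short proof of a partition theorem for coherent Suslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Raghavan and Todorcevic derived from $\PFA(\Sa)$ a partition relation for the comparable pairs of the coherent Suslin tree $\Sa$, and deduced that $\Sa$ then forces $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
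We give a short self-contained proof of both statements.
The forcing part is an ordinary side condition argument, carried out inside the extension by $\Sa$.
The combinatorial part is a single induction which uses $\min\{\bb,\spl\}>\omega_1$ in place of $\pp>\omega_1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Many consequences of the proper forcing axiom follow from two separate hypotheses: a dichotomy that is compatible with the continuum hypothesis, and a lower bound on a cardinal invariant.
A classical example is the relation $\omega_1\rightarrow(\omega_1,\alpha)^2$.
It says that every $c:[\omega_1]^2\rightarrow 2$ has an uncountable $0$-homogeneous set or a $1$-homogeneous set of order type $\alpha$.
Here the dichotomy is the P-ideal dichotomy ($\PID$).

\begin{Theorem}[Todorcevic; see \cite{positive, partition, RT}]\label{thm:tod}
If $\PID$ holds and $\pp>\omega_1$, then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
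If $\bb=\omega_1$, then the relation fails for $\alpha=\omega+2$.
\end{Theorem}

Raghavan and Todorcevic \cite{RT} showed that $\pp>\omega_1$ is not necessary for this conclusion.
They used the following axiom of Todorcevic \cite{todcoh}.

\begin{Def}
For a coherent Suslin tree $\Sa$, the axiom $\PFA(\Sa)$ says that if a poset is proper and forces that $\Sa$ is still Suslin, then any $\aleph_1$ of its dense subsets are met by a single filter.
\end{Def}

Forcing with $\Sa$ over a model of $\PFA(\Sa)$ gives a model of $\PID+\pp=\omega_1$ (see \cite{todcoh, tall}).
The main theorem of \cite{RT} and its corollary are as follows.

\begin{Theorem}[Raghavan and Todorcevic {\cite[Theorem 11]{RT}}]\label{thm:main}
Assume $\PFA(\Sa)$.
For every uncountable $S\subset\Sa$ and every coloring $c$ of the comparable pairs of $S$ with colors $0$ and $1$, one of the following holds.
\begin{enumerate}
\item There are an uncountable $Y\subset S$ and $g:Y\rightarrow\Sa$ such that $g(y)\geq y$ for all $y\in Y$, and $c(\{y,z\})=0$ whenever $y<z$ are in $Y$ and $g(y)\leq z$.
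\item For each $\alpha<\omega_1$ there are $s\in S$ and a $1$-homogeneous $B\subset\{x\in S:x\leq s\}$ with $\otp(B)=\alpha$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Raghavan and Todorcevic {\cite[Corollary 12]{RT}}]\label{thm:ext}
Assume $\PFA(\Sa)$.
Then $\Sa$ forces $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

The proof of Theorem \ref{thm:main} in \cite{RT} takes place in the ground model.
It analyzes a poset with side conditions by means of a game and automorphisms of $\Sa$.
It also constructs ultrafilters on the ordinals $\omega^\alpha$ from $\pp>\omega_1$, and assembles homogeneous sets below a single node by a recursion along the tree followed by pressing down.
We give a proof that needs none of these.
It establishes Theorem \ref{thm:ext} first, and rests on two observations.

The first, in Section \ref{sec:dichotomy}, is that the side condition argument can be run in the extension $\V[G]$ by $\Sa$, although the poset belongs to $\V$.
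Coherence enters once, through the familiar fact that all uncountable branches of $\Sa$ in $\V[G]$ generate the same extension.
One reflection lemma then gives both properness and the preservation of $\Sa$.
The second, in Section \ref{sec:induction}, is that $1$-homogeneous sets can be built from $\min\{\bb,\spl\}>\omega_1$.
Unlike $\pp>\omega_1$, this inequality holds in $\V[G]$.
So the construction takes place on $\omega_1$ and does not mention the tree.

Several ingredients are borrowed.
The poset is a version of those in \cite{positive} and \cite{RT}, and the reflection of finite sequences in Lemma \ref{lem:reflect} is Todorcevic's method \cite{positive, partition}.
The use of generic conditions to preserve a Suslin tree comes from \cite{miyamoto, todcoh}.
The dichotomy $(\star)$ below, and the plan of stacking homogeneous blocks that have uncountably many common neighbors, come from the proof of Theorem \ref{thm:tod}; see Rinot's exposition \cite{rinot}.
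Our use of $\bb$ and $\spl$ is modeled on the proof that $\mathfrak{par}=\min\{\bb,\spl\}$ in \cite{blass}.
For these invariants in polarized partition relations, see \cite{GS, KW}.

The proof is complete at the end of Section \ref{sec:induction}.
It does not use the theorem that $\PID$ holds in $\V[G]$.
Section \ref{sec:pid} has two supplements: $\pp$ can be replaced by $\min\{\bb,\spl\}$ in Theorem \ref{thm:tod}, and the proof of the theorem of \cite{RT} on cofinal types can also be shortened.

\section{Notation}\label{sec:notation}
Throughout, $\Sa\subset\omega^{<\omega_1}$ is a Suslin tree, closed under initial segments and ordered by extension.
As in \cite{RT}, each node has infinitely many immediate successors and uncountably many extensions, and $\Sa$ is \emph{coherent}: any two nodes differ at only finitely many points of their common domain.
The strong homogeneity assumed in \cite{RT} will not be needed.

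Let $X$ be a subset of $\Sa$ or of $\omega_1$.
We write $X^{[2]}$ for the set of pairs $\{x,y\}\subset X$ with $x<y$.
Given $c:X^{[2]}\rightarrow 2$, a set $H\subset X$ is \emph{$i$-homogeneous} if $c$ takes only the value $i$ on $H^{[2]}$.
Such a set need not be a chain.
For $y\in X$ put
\[
K_c(y)=\{x\in X: x<y\text{ and }c(\{x,y\})=1\}.
\]

The inequality $\bb>\omega_1$ says that any $\aleph_1$ members of $\omega^\omega$ are eventually dominated by one function.
The inequality $\spl>\omega_1$ says that for any sets $a_\xi\subset\omega$ $(\xi<\omega_1)$ there is an infinite $a\subset\omega$ such that for each $\xi$, one of $a\cap a_\xi$ and $a\setminus a_\xi$ is finite.
Both follow from $\pp>\omega_1$, which is equivalent to Martin's axiom for $\sigma$-centered posets and $\aleph_1$ dense sets (see \cite{blass}).

When we force with $\Sa$, higher nodes are stronger, and $G$ denotes a branch that is generic over the ground model $\V$.
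We use three standard facts about Suslin trees.
\begin{enumerate}
\item[(F1)] $\Sa$ is c.c.c.\ and adds no countable sequences of elements of $\V$.
Every uncountable branch of $\Sa$ in $\V[G]$ is generic over $\V$, because the maximal antichains of $\V$ have bounded height.
\item[(F2)] If $X\in\V$ is an uncountable subset of $\Sa$, then some node forces that $X\cap\dot G$ is uncountable.
Otherwise the c.c.c.\ gives a countable set that is forced to include $X\cap\dot G$, whereas each $x\in X$ forces $x\in\dot G$.
\item[(F3)] Let $\theta\geq\omega_2$ be regular and let $M\prec H(\theta)$ be a countable model in $\V$ with $\Sa\in M$.
Then $\Sa\cap M$ consists of the nodes of height less than $M\cap\omega_1$.
Moreover $M[G]\prec H(\theta)^{\V[G]}$ and, by the c.c.c., $M[G]\cap\V=M$.
\end{enumerate}

\section{A dichotomy in the extension by a coherent Suslin tree}\label{sec:dichotomy}
We first state the two halves of the proof and show that they suffice.

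\begin{Def}
Let $X$ have order type $\omega_1$ and let $c:X^{[2]}\rightarrow 2$.
A set $Y\subset X$ is \emph{rich} if it is uncountable and for every countably infinite $A\subset Y$ there are uncountably many $x\in X$ such that $A\cap K_c(x)$ is infinite.
Let $(\star)$ be the statement that every such coloring has an uncountable $0$-homogeneous set or a rich set.
\end{Def}

\begin{Theorem}\label{thm:star}
Assume $\PFA(\Sa)$. Then $\Sa$ forces $(\star)$.
\end{Theorem}

\begin{Theorem}\label{thm:induction}
If $(\star)$ holds and $\min\{\bb,\spl\}>\omega_1$, then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:ext} (assuming Theorems \ref{thm:star} and \ref{thm:induction})]
We only need the known fact that $\min\{\bb,\spl\}>\omega_1$ in $\V[G]$ (compare \cite{RY}).
A $\sigma$-centered poset is proper and keeps $\Sa$ Suslin.
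Indeed, if $\dot A$ names an antichain, then the nodes forced into $\dot A$ by the members of one centered set form an antichain in $\V$, so $\dot A$ is covered by countably many countable sets.
Hence $\min\{\bb,\spl\}>\omega_1$ in $\V$.
By (F1), an $\Sa$-name for a real has countably many possible values, all in $\V$.
So every family of $\aleph_1$ reals in $\V[G]$ is included in such a family from $\V$, and the inequality persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (from Theorem \ref{thm:ext})]
By (F2), take $G$ such that $S\cap G$ is uncountable.
This set has order type $\omega_1$.
Suppose that it has no uncountable $0$-homogeneous subset in $\V[G]$.
Then for each $\alpha<\omega_1$ it has a $1$-homogeneous subset $B$ of type $\alpha$.
Being countable, $B$ belongs to $\V$ and lies below some $s\in S\cap G$.
Thus (2) holds.

Otherwise, some node $u$ forces that $\dot H$ is an uncountable $0$-homogeneous subset of $S\cap\dot G$.
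In $\V$, let $Y$ be the set of $y\in S$ that are forced into $\dot H$ by some node $g(y)\geq u$.
As $g(y)$ is comparable with $y$, we may choose $g(y)\geq y$.
Since $u$ forces $\dot H\subset Y$, the set $Y$ is uncountable.
If $y<z$ are in $Y$ and $g(y)\leq z$, then $g(z)$ forces both $y$ and $z$ into $\dot H$, so $c(\{y,z\})=0$.
Thus (1) holds.
\end{proof}

The rest of this section proves Theorem \ref{thm:star}.
Suppose that a node $s^*$ forces that $\dot c:[\omega_1]^2\rightarrow 2$ is a counterexample to $(\star)$.
By the c.c.c.\ there is a strictly increasing $h:\omega_1\rightarrow\omega_1$, with $h(0)>\hgt(s^*)$, such that every node of height $h(\xi)$ above $s^*$ decides $\dot c(\{\eta,\xi\})$ for all $\eta<\xi$.
Let $W$ be the set of nodes above $s^*$ whose height is in the range of $h$.
For $s<t$ in $W$, of heights $h(\eta)$ and $h(\xi)$, let $d(\{s,t\})$ be the value that $t$ forces on $\dot c(\{\eta,\xi\})$.
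Thus $d:W^{[2]}\rightarrow2$ belongs to $\V$, and for every generic branch $b$ through $s^*$, the restriction of $d$ to $W\cap b$ is isomorphic to $\dot c[b]$.
Write $K(t)$ for $K_d(t)$.

\begin{Def}
A condition of $\Po$ is a finite set $p=\{\langle N_i,t_i\rangle:i<n\}$ such that
\begin{enumerate}
\item $N_i\prec H(\omega_2)$ is countable, $\Sa\in N_i$, and $t_i\in W\setminus N_i$;
\item $\langle N_i,t_i\rangle\in N_j$ whenever $i<j<n$;
\item $\{t_i:i<n\}$ is $0$-homogeneous for $d$.
\end{enumerate}
We call the $N_i$ the \emph{models} of $p$ and the $t_i$ its \emph{nodes}, and we always list them in this order.
The poset $\Po$ is defined in $\V$ and is ordered by reverse inclusion.
\end{Def}

\begin{Lemma}\label{lem:extend}
If $p\in\Po$ and $N\prec H(\omega_2)$ is countable with $\Sa,p\in N$, then $p\cup\{\langle N,t\rangle\}\in\Po$ for some $t$.
\end{Lemma}
\begin{proof}
The nodes of $p$ lie strictly above $s^*$, so some immediate successor of $s^*$ is incomparable with all of them.
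Take any $t\in W\setminus N$ above this successor.
\end{proof}

Fix a large regular $\theta$.
In the next two lemmas $M\prec H(\theta)$ is a countable model in $\V$ containing $\Sa$, $W$, $d$ and $\Po$, and $G$ is any generic branch.
We argue in $\V[G]$ and use (F3) freely.

\begin{Lemma}\label{lem:point}
Let $F\subset W\setminus M$ be finite and let $Y\in M[G]$ be an uncountable subset of $W$.
Then some $y\in Y\cap M$ lies outside $\bigcup_{t\in F}K(t)$.
\end{Lemma}
\begin{proof}
Put $\delta=M\cap\omega_1$ and $f=\bigcup G$.
For $t\in F$ let
\[
f_t=t\restrict\delta\,\cup\,f\restrict[\delta,\omega_1)\qquad\text{and}\qquad b_t=\{s\in\Sa:s\subset f_t\}.
\]
By coherence, $f_t$ differs from $f$ at finitely many points, all below $\delta$.
Hence $b_t\in M[G]$.
A node $s\in M$ belongs to $b_t$ if and only if $s<t$.

The sets $b_t$ cut $Y$ into finitely many pieces, each in $M[G]$.
Passing to an uncountable piece, we may assume that each $b_t$ includes $Y$ or is disjoint from $Y$.
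In the latter case $K(t)$ misses $Y\cap M$, and we remove $t$ from $F$.
If nothing is left of $F$, then any $y\in Y\cap M$ will do.
Otherwise the downward closure $b$ of $Y$ is an uncountable branch, and $b=b_t$ for all $t\in F$.
It passes through $s^*$ and is generic by (F1).
Since $\bigcup b$ is a finite modification of $f$, we have $\V[b]=\V[G]$.

In particular $Y\in\V[b]$.
By the choice of $s^*$, the set $Y$ is therefore not rich for the restriction of $d$ to $W\cap b$.
So there are a countably infinite $A\subset Y$ and $\gamma<\omega_1$ such that $A\cap K(w)$ is finite for all $w\in W\cap b$ of height at least $\gamma$.
Now $A\in\V$, and some $u\in b$ of height at least $\gamma$ forces this statement about $A$, $\gamma$ and the generic branch.
Every node forces itself into the generic branch, so
\begin{equation}\label{eq:cone}
A\cap K(w)\text{ is finite for all }w\in W\text{ with }w\geq u.
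\end{equation}
By elementarity, a countably infinite $A\subset Y$ and a node $u\in b$ satisfying \eqref{eq:cone} can be found in $M[G]$.
Then $A\subset M$ and $u\in b\cap M$, so $u<t$ for all $t\in F$.
By \eqref{eq:cone}, all but finitely many $y\in A$ are as required.
\end{proof}

\begin{Lemma}\label{lem:reflect}
Let $D\in M[G]$ be a subset of $\Po$, and let $q\in D$ have $M\cap H(\omega_2)$ among its models.
Then $q$ is compatible with a member of $D\cap M$.
\end{Lemma}
\begin{proof}
Write $q\setminus M=\{\langle N_i,t_i\rangle:i<n\}$, where $N_0=M\cap H(\omega_2)$.
Let $T_n$ be the set of all $\langle y_i:i<n\rangle$ such that some $r\in D$ consists of $q\cap M$ followed by $n$ pairs with nodes $y_0,\dotsc,y_{n-1}$.
For $i=n-1,\dotsc,0$ define
\[
T_i=\{\sigma\in W^i: Y_\sigma\text{ is uncountable}\},\quad\text{where }Y_\sigma=\{y:\sigma^\frown\langle y\rangle\in T_{i+1}\}.
\]
Each $T_i$ has a name $\dot T\in M$.
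It then also has the name
$\{\langle\check\sigma,s\rangle:\sigma\in W^i,\ s\Vdash\check\sigma\in\dot T\}$,
which lies in $M\cap H(\omega_2)=N_0$.
So every $T_i$ belongs to every $N_j[G]$.

Put $\tau_i=\langle t_j:j<i\rangle$.
We check by downward induction that $\tau_i\in T_i$.
For $i=n$ this is witnessed by $q$.
If $\tau_{i+1}\in T_{i+1}$, then $t_i\in Y_{\tau_i}$.
But $Y_{\tau_i}\in N_i[G]$ and $t_i\notin N_i[G]$, so $Y_{\tau_i}$ is uncountable, as needed.

Thus $T_0$ contains the empty sequence.
Starting from it, apply Lemma \ref{lem:point} $n$ times, with $F=\{t_j:j<n\}$ and with $Y=Y_\sigma$ for the sequence $\sigma$ chosen so far.
We obtain $\langle y_i:i<n\rangle\in T_n\cap M$ such that $y_i\notin K(t_j)$ for all $i,j<n$.
By elementarity this sequence has a witness $r\in D\cap M[G]=D\cap M$.
The pairs of $r$ belong to $N_0$, and hence to every $N_j$.
The only pairs of nodes of $r\cup q$ that occur in neither $r$ nor $q$ are the $\{y_i,t_j\}$.
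If such a pair is comparable, then $y_i<t_j$ and its color is $0$.
So $r\cup q\in\Po$.
\end{proof}

\begin{Lemma}\label{lem:proper}
In $\V$, the poset $\Po$ is proper and forces that $\Sa$ is Suslin.
\end{Lemma}
\begin{proof}
Given $M$ as above and $p_0\in\Po\cap M$, use Lemma \ref{lem:extend} to get $p\leq p_0$ with $M\cap H(\omega_2)$ among its models.
Let $D\in M$ be dense.
Every extension of $p$ has a further extension $q\in D$, and by Lemma \ref{lem:reflect}, $q$ is compatible with a member of $D\cap M$.
This conclusion is absolute between $\V[G]$ and $\V$.
So $p$ is $(M,\Po)$-generic, and $\Po$ is proper.

Next suppose that $p_0$ forces that $\dot A$ is an antichain of $\Sa$.
Take $M$ and $p$ as before, with $\dot A\in M$.
We show that $p$ forces $\dot A\subset M$.
Let $q\leq p$ force $t\in\dot A$, and take a generic branch $G$ through $t$.
The relation $R=\{\langle r,s\rangle:r\Vdash_{\Po}s\in\dot A\}$, computed in $\V$, belongs to $M$.
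Therefore
\[
q\in D=\{r\in\Po:\exists s\in G\,[\langle r,s\rangle\in R]\}\in M[G].
\]
Lemma \ref{lem:reflect} gives $r\in D\cap M$ compatible with $q$.
By elementarity, $r$ forces $s\in\dot A$ for some $s\in G\cap M$.
A common extension of $q$ and $r$ forces the comparable nodes $s$ and $t$ into an antichain, so $t=s\in M$.
Hence $\Po$ adds no uncountable antichain to $\Sa$.
As every node splits, it adds no uncountable chain either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
By Lemma \ref{lem:extend}, for each $\gamma<\omega_1$ the conditions with a node of height above $\gamma$ are dense.
By Lemma \ref{lem:proper} and $\PFA(\Sa)$, some filter meets all these dense sets.
The nodes of its members form an uncountable $Z\subset W$ that is $0$-homogeneous for $d$.
By (F2), take $G$ such that $Z\cap G$ is uncountable.
Then $s^*\in G$, and $Z\cap G$ gives an uncountable $0$-homogeneous set for $\dot c[G]$.
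This contradicts the choice of $s^*$.
\end{proof}

\section{Homogeneous sets from the bounding and splitting numbers}\label{sec:induction}
In this section we prove Theorem \ref{thm:induction}.
Assume $(\star)$ and $\min\{\bb,\spl\}>\omega_1$.
Fix $c:[\omega_1]^2\rightarrow2$ with no uncountable $0$-homogeneous set, and write $K(\xi)$ for $K_c(\xi)$.

\begin{Def}
A \emph{tail} of $B\subset\omega_1$ is a set of the form $B\setminus\gamma$ with $\gamma\in B$.
We call $B$ \emph{convergent} if for every $\xi<\omega_1$, some tail of $B$ is included in $K(\xi)$ or disjoint from $K(\xi)$.
\end{Def}

A tail of a convergent set of type $\omega^\alpha$ is again a convergent set of type $\omega^\alpha$.
If $K(\xi)$ meets a convergent set cofinally, then it includes a tail of that set.
This allows richness, applied to a cofinal sequence of type $\omega$, to control sets of larger order type.

\begin{proof}[Proof of Theorem \ref{thm:induction}]
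It suffices to prove the following by induction on $\alpha<\omega_1$.
\begin{quote}
Every uncountable $X\subset\omega_1$ has a convergent $1$-homogeneous subset $B$ of type $\omega^\alpha$ such that $B\subset K(\xi)$ for uncountably many $\xi\in X$.
\end{quote}
Given $X$, use $(\star)$ to fix $Y\subset X$ that is rich for $c\restrict[X]^2$.

Let $\alpha=0$, and take a countably infinite $A\subset Y$.
It meets $K(\xi)$ for uncountably many $\xi\in X$, so one $\eta\in A$ belongs to $K(\xi)$ for uncountably many $\xi\in X$.
Put $B=\{\eta\}$.

Let $\alpha>0$.
Choose $\alpha_0\leq\alpha_1\leq\dotsb<\alpha$ with $\sup_n(\alpha_n+1)=\alpha$.
Then $\sum_{n\in a}\omega^{\alpha_n}=\omega^\alpha$ for every infinite $a\subset\omega$.
Starting with $Y_0=Y$, use the inductive hypothesis to choose convergent $1$-homogeneous sets $B_n\subset Y_n$ of type $\omega^{\alpha_n}$ such that
\[
Y_{n+1}=\{\xi\in Y_n:B_n\subset K(\xi)\}
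\]
is uncountable.
Each $B_n$ lies below $B_{n+1}$, and $\bigcup_nB_n$ is a $1$-homogeneous subset of $Y$.

We thin this union to a convergent set.
Since $B_n$ is countable, it has tails $B_n^0\supset B_n^1\supset\dotsb$, not necessarily distinct, such that every tail of $B_n$ includes one of them.
For $\xi<\omega_1$ choose $f_\xi\in\omega^\omega$ such that each $B_n^{f_\xi(n)}$ is included in $K(\xi)$ or disjoint from $K(\xi)$.
Let $a_\xi$ be the set of $n$ for which it is included.
As $\bb>\omega_1$, some $f$ eventually dominates all $f_\xi$.
As $\spl>\omega_1$, there is an infinite $a\subset\omega$ such that for each $\xi$, one of $a\setminus a_\xi$ and $a\cap a_\xi$ is finite.
Put
\[
C=\bigcup_{n\in a}B_n^{f(n)}.
\]
Each $K(\xi)$ either includes all but finitely many of these blocks, or is disjoint from all but finitely many of them.
So $C$ is convergent, $1$-homogeneous, and of type $\omega^\alpha$.

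Finally, let $A\subset C$ be cofinal and of type $\omega$.
Since $Y$ is rich, $A\cap K(\xi)$ is infinite for uncountably many $\xi\in X$.
For each such $\xi$, the set $K(\xi)$ meets every tail of $C$, and hence includes a tail of $C$.
There are only countably many tails.
So one tail $B$ of $C$ is included in $K(\xi)$ for uncountably many $\xi\in X$, as required.
\end{proof}

This completes the proof of Theorems \ref{thm:main} and \ref{thm:ext}.

\section{$\PID$ and cardinal invariants}\label{sec:pid}
Let $\I$ be an ideal of countable subsets of a set $X$ that contains all finite sets.
It is a \emph{P-ideal} if any countably many of its members are included modulo finite in a single member.
$\PID$ says that for every such P-ideal, either some uncountable $Z\subset X$ has all its countable subsets in $\I$, or $X$ is a countable union of sets with no infinite subset in $\I$.

\begin{Cor}
If $\PID$ holds and $\min\{\bb,\spl\}>\omega_1$, then $\omega_1\rightarrow(\omega_1,\alpha)^2$ for all $\alpha<\omega_1$.
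\end{Cor}
\begin{proof}
By Theorem \ref{thm:induction} it suffices to derive $(\star)$, which is a known argument (see \cite{rinot}).
Given $c:[\omega_1]^2\rightarrow2$, let $\I$ consist of the countable $A\subset\omega_1$ such that $A\cap K_c(\xi)$ is finite for all but countably many $\xi$.
Given $A_n\in\I$ $(n<\omega)$, fix $\gamma<\omega_1$ such that $A_n\cap K_c(\xi)$ is finite for all $n$ and all $\xi\geq\gamma$.
As $\bb>\omega_1$, there are finite sets $F_n$ such that for each $\xi\geq\gamma$ we have $A_n\cap K_c(\xi)\subset F_n$ for all but finitely many $n$.
Then $\bigcup_n(A_n\setminus F_n)\in\I$, so $\I$ is a P-ideal.

In the second alternative of $\PID$, any uncountable piece is rich.
In the first, recursively choose an increasing sequence $\langle\xi_\nu:\nu<\omega_1\rangle$ in $Z$ such that each $e_\nu=\{\mu<\nu:\xi_\mu\in K_c(\xi_\nu)\}$ is finite.
Pressing down gives $\rho<\omega_1$ and an uncountable $E\subset\omega_1\setminus\rho$ with $e_\nu\subset\rho$ for all $\nu\in E$.
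Then $\{\xi_\nu:\nu\in E\}$ is $0$-homogeneous.
\end{proof}

Problem 31 of \cite{RT} asks whether $\bb>\omega_1$ alone suffices here.
The argument above does not settle this.

We turn to cofinal types.
A subset of a directed set $D$ is \emph{pseudobounded} if each of its infinite subsets has an infinite subset that is bounded in $D$.
A countable union of such sets is \emph{$\sigma$-pseudobounded}.
A proper ideal on $\omega$ containing the finite sets is \emph{tall} if every infinite set has an infinite subset in the ideal.
As in \cite{RT}, $\cof(\mathcal F_\sigma)$ is the least size of a directed cofinal subset of a tall, $\sigma$-pseudobounded $F_\sigma$ ideal.
We use the following classical facts about directed sets $D$ of size at most $\aleph_1$ (see \cite{isbell, cofinal}).
\begin{enumerate}
\item[(a)] $D$ has cofinal type $[\omega_1]^{<\omega}$ if and only if it has an uncountable subset with no infinite bounded subset.
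\item[(b)] $D$ has cofinal type $1$, $\omega$, $\omega_1$ or $\omega\times\omega_1$ if and only if $D=\bigcup_{n<\omega}X_n$, where every countable subset of each $X_n$ is bounded in $D$.
\end{enumerate}
The proof of the next theorem in \cite{RT} has two cases, each with its own P-ideal.
We use the same ideas, but the first of the two ideals is enough.

\begin{Theorem}[Raghavan and Todorcevic {\cite[Theorem 36]{RT}}]
Assume $\PID$.
Then $\min\{\bb,\cof(\mathcal F_\sigma)\}>\omega_1$ if and only if every directed set of size at most $\aleph_1$ has one of the five cofinal types above.
\end{Theorem}
\begin{proof}
If $\bb=\omega_1$, then some directed set of size $\aleph_1$ has none of these types, by a theorem of Todorcevic \cite{partition}.
Suppose that an ideal $\J$ and a cofinal $D\subset\J$ witness $\cof(\mathcal F_\sigma)\leq\omega_1$.
Then $D$ is $\sigma$-pseudobounded, so the condition in (a) fails.
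If $D=\bigcup_nX_n$ as in (b), then for each $n$ the union of all members of $X_n$ is a union of countably many of them, and so lies in $\J$.
Then $\J$ is countably generated, which contradicts tallness.

Conversely, assume the inequality, and let $D$ be directed with $|D|\leq\aleph_1$.
The countable subsets of $D$ that have finite intersection with every $\{y:y\leq x\}$ form a P-ideal, by the use of $\bb>\omega_1$ in the preceding proof.
The first alternative of $\PID$ is the condition in (a).
The second gives $D=\bigcup_nX_n$ with each $X_n$ pseudobounded.
Thus every sequence in $X_n$ has a bounded subsequence.

We show that these $X_n$ satisfy (b).
If not, let $A$ be a countable unbounded subset of some $X_n$.
The bounded subsets of $A$ form a tall ideal $\J$ on $A$.
The sets $\{y\in A:y\leq x\}$, for $x\in D$, form a directed cofinal subset of $\J$.
For each $m$, the subsets of $A$ with an upper bound in $X_m$ form a pseudobounded family $\J_m\subset\J$, and $\J=\bigcup_m\J_m$.
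If $B$ is the limit of a sequence in $\J_m$, then $B$ is included in the union of a bounded subsequence, so $B\in\J$.
Hence $\J$ is the union of the closures of the $\J_m$, and is $F_\sigma$.
This contradicts $\cof(\mathcal F_\sigma)>\omega_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, pp.~395--489.
\bibitem{GS} S. Garti and S. Shelah, \emph{Strong polarized relations for the continuum}, arXiv:1103.5195.
\bibitem{isbell} J. R. Isbell, \emph{The category of cofinal types. II}, Trans. Amer. Math. Soc. \textbf{116} (1965), 394--416.
\bibitem{KW} L. D. Klausner and T. Weinert, \emph{The polarised partition relation for order types}, arXiv:1810.13316.
\bibitem{miyamoto} T. Miyamoto, \emph{$\omega_1$-Souslin trees under countable support iterations}, Fund. Math. \textbf{142} (1993), 257--261.
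\bibitem{RT} D. Raghavan and S. Todorcevic, \emph{Combinatorial dichotomies and cardinal invariants}, Math. Res. Lett. \textbf{21} (2014), 379--401. Numbering as in arXiv:1305.5783.
\bibitem{RY} D. Raghavan and T. Yorioka, \emph{Some results in the extension with a coherent Suslin tree}, RIMS K\^oky\^uroku \textbf{1790} (2012).
\bibitem{rinot} A. Rinot, \emph{Dushnik--Miller for regular cardinals (part 3)}, blog post, \texttt{https://blog.assafrinot.com/?p=1218}.
\bibitem{tall} F. D. Tall, \emph{$\PFA(S)[S]$ for the masses}, arXiv:1607.04370.
\bibitem{positive} S. Todorcevic, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 703--720.
\bibitem{cofinal} S. Todorcevic, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. \textbf{290} (1985), 711--723.
\bibitem{partition} S. Todorcevic, \emph{Partition problems in topology}, Contemp. Math., vol.~84, Amer. Math. Soc., 1989.
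\bibitem{todcoh} S. Todorcevic, \emph{Forcing with a coherent Souslin tree}, preprint.
\end{thebibliography}
\end{document}
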